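\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\bool}{\m{bool}}
\newcommand{\nat}{\m{nat}}
\newcommand{\true}{\m{true}}
\newcommand{\false}{\m{false}}
\newcommand{\Imp}{\m{Imp}}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\sh}[1]{\lfloor #1\rfloor}
\newcommand{\disc}[1]{\underline{#1}}
\newcommand{\el}[1]{\llbracket #1\rrbracket}
\newcommand{\steps}{\longmapsto}
\newcommand{\evals}{\Downarrow}

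\title{Computational Canonicity with Propositional Resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A canonicity theorem turns the proofs of a type theory into programs: every
closed boolean can be run, and returns true or false. Angiuli, Harper and
Wilson proved such a theorem for a simple higher-dimensional type theory. It
has since been extended to univalent universes and higher inductive types.

Univalent foundations has one further principle, Voevodsky's
\emph{propositional resizing}, which makes every proposition small. It can be
stated as an axiom or, more strongly, as a rule. The canonicity theorems for
cubical type theories cover neither form. We determine the computational
status of both.

Our main result is a \emph{computational canonicity theorem} for univalent type
theory with the resizing axiom. The theory may also contain an impredicative
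univalent universe, pushouts, dependent choice, Markov's principle and Church's
thesis. The axiom cannot be replaced by the rule. With the rule, there is a
closed boolean whose evaluation never ends, and judgmental equality is
undecidable unless it equates true and false. In particular, cubical type theory
with resizing rules does not normalize.
\end{abstract}

\section{Introduction}

Our aim is to run the proofs of impredicative univalent mathematics.
\citet{ahw} showed that closed booleans evaluate to true or false in a cubical
type theory with functions, products, the circle and one instance of univalence.
Canonicity is now known for full univalence \citep{huber,afh} and for general
higher inductive types \citep{ch}, and has been strengthened to normalization
\citep{sa}.

These theories lack \emph{propositional resizing}, the principle that supplies
power sets and impredicative definitions. As a \emph{rule} \citep{vv}, resizing
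puts every proposition in the first universe. As an \emph{axiom}
\citep[\S3.5]{book}, it puts an equivalent copy there. \citet[\S10]{cchm} pose
the problem of normalization for cubical type theory with resizing rules; see
also \citet{dje}. \citet{tosun} records the computational meaning of the axiom
as open. Realizability is the natural tool, but the impredicative universe of
cubical assemblies refutes resizing \citep{uemura}.

Let $\TT$ be univalent type theory with pushouts, propositional truncation, an
impredicative univalent universe, the resizing axiom, dependent choice, Markov's
principle and Church's thesis. We read a term of $\TT$ as a program by replacing
each of its symbols with a fixed combinator, and prove the following
\emph{canonicity theorem} (Theorem~\ref{thm:main}):
\begin{center}
\textit{Every closed boolean term of $\TT$ runs to true or to false,\\
and terms that are provably equal in $\TT$ give the same answer.}
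\end{center}
The same holds for natural numbers. To our knowledge no earlier canonicity
theorem runs the terms of a theory with both resizing and a hierarchy of
univalent universes. The model behind it has an impredicative univalent
universe satisfying resizing, as asked for by \citet{uemura}. It also combines
univalence and Church's thesis with countable choice, as asked for by
\citet{su}.

One would like more. In a cubical type theory, each evaluation step is an
equation of the theory, so one would like resizing to compute inside the theory
as well. Theorem~\ref{thm:sharp} refutes the natural form of this statement. If
unpacking a packed proof returns that proof judgmentally, as it does under
Voevodsky's rule, then some closed boolean diverges. No further equations can
then make equality decidable without equating true and false.

Two questions remain. We do not show that $\TT$ itself proves each closed
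boolean equal to its value, only that all these equations can be added
consistently. Nor do we decide whether Voevodsky's rule is consistent.

\section{Overview}

We start from cubical assemblies, which are cubical sets whose cubes carry
programs, their \emph{realizers}. A proposition $P$ there has an obvious small
approximation $\sh P$. At each point of the context it keeps the realizers of
the points of $P$ and forgets which points they realize. There is a map
$P\to\sh P$, and resizing asks for a map back. Two things stand in the way.

First, a map must send the single point of $\sh P$ to a single point of $P$,
whereas different realizers may belong to different points. However, the
realizers form a set $S\subseteq\N$, and we can choose a map $S\to P$. There
are few such sets $S$, however large $P$ may be. We therefore consider types
that are \emph{null}: they treat the propositional truncation of each inhabited
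$S$ as true.

Second, this produces an element of $P$ only at each point of the context. One
can go on to edges, triangles and so forth by filling boundaries. The result
respects faces but not degeneracies, which a program cannot in general
recognize. We therefore consider types that are \emph{modal}: sections that
respect only faces are as good as true sections.

A type with both properties is \emph{local}. Section~\ref{sec:meanings} shows
that a local proposition is true as soon as it is realized at every point.
Section~\ref{sec:types} shows that the local types model $\TT$. The ordinary
booleans are already local, and canonicity follows in Section~\ref{sec:summary}.

The negative result is independent of this model. By univalence, the type of
small contractible types is contractible. The resizing rule makes it small, and
hence a member of itself. Girard's paradox then yields no contradiction, since
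all the types involved are inhabited. But it does yield a looping term.

\subsection*{Acknowledgements}

Our starting model is due to \citet{uemura} and \citet{su}, following
\citet{op} and \citet{lops}. Swan and Uemura introduced the idea of nullifying
propositions that are true in assemblies while keeping the discrete types. The
modality $D$ below is a version of the one announced by \citet{sattler} for a
constructive model of spaces with dependent choice. We prove what we need about
it, using the pattern of the descent data operations of \citet{crs}.
Lemma~\ref{lem:key} is a constructive form of a comparison going back to
\citet{rs}. What we add is the combination of the two conditions, and the
observation that it yields resizing with canonicity.

Resizing was realized under a restriction on dimension by \citet{vdb}, and for
double-negation-stable propositions by \citet{swan}. Higher realizability
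toposes are the subject of \citet{ae} and of two recent preprints by
\citet{mar1,mar2}. We have not compared our model with these, and claim no
priority for the existence of such toposes.

The term in Section~\ref{sec:strict} is the variant by \citet{coquand} of the
paradox of \citet{hurkens}, turned into a looping combinator as in \citet{howe}
and \citet{coqherb}. Our contribution there is to type it using resizing.
\citet{ac} found a different failure of normalization, caused by
proof-irrelevant equality.

\section{Programming language}
\label{sec:lang}

\subsection{Terms}

We write $\equiv$ for judgmental equality, $=$ for the identity type, and
$\exists$ for truncated $\Sigma$. The theory $\TT$ has the following parts.
\begin{enumerate}
\item[(T1)] Intensional type theory with $\Pi$, $\Sigma$, identity types, finite
sums, the unit type, $\bool$, $\nat$, and cumulative univalent universes
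$\U_0:\U_1:\cdots$.
\item[(T2)] Pushouts, hence all spheres, and propositional truncations, in each
$\U_i$. Their dependent eliminators compute judgmentally on point constructors
and propositionally on path constructors.
\item[(T3)] A type $\Imp:\U_0$ with a univalent family $\m{El}:\Imp\to\U_0$.
A type is \emph{$\Imp$-small} if it is equivalent to some $\m{El}\,X$. These
types include $\nat$ and are closed under $\Sigma$, identity types, and $\Pi$
over \emph{arbitrary} domains.
\item[(T4)] Resizing: every proposition in every $\U_i$ is $\Imp$-small.
\item[(T5)] Dependent choice, for arbitrary $A:\U_i$ and $Q:A\to A\to\U_i$,
Markov's principle, and Church's thesis:
\begin{gather*}
(\Pi x.\,\exists y.\,Q\,x\,y)\to\Pi a.\,\exists (f:\nat\to A).\,
 (f\,0=a)\times\Pi k.\,Q\,(f\,k)\,(f(k+1)),\\
\Pi(f:\nat\to\bool).\,\neg\neg(\Sigma k.\,f\,k=\true)\to\exists k.\,f\,k=\true,\\
\Pi(f:\nat\to\nat).\,\exists e.\,\Pi k.\,\Sigma z.\,
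 \m{T}(e,k,z)\times(\m{U}(z)=f\,k).
\end{gather*}
Here $\m T$ and $\m U$ are Kleene's predicate and result function.
\end{enumerate}
By (T3) and (T4), every proposition has a copy in $\U_0$, and so does the type
of all propositions.

We present $\TT$ as a generalized algebraic theory, so that its models are
categories with families with additional operations. A context, substitution,
type or term is thus a fully annotated tree $o(M_1,\dots,M_r)$ of operation
symbols. There are finitely many symbols, apart from a universe index.

\subsection{Operational semantics}

Programs are given by $E::=k\mid E\cdot E$, with $k\in\N$. Let $\{e\}$ be the
$e$th partial computable function. Evaluation is deterministic:
\[
\frac{}{k\evals k}\qquad
\frac{E\evals e\qquad E'\evals k\qquad \{e\}(k)=l}{E\cdot E'\evals l}
\]
Given a number $c_o$ for each symbol $o$, every term becomes a program of the
same shape:
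\[
|o(M_1,\dots,M_r)|\;=\;c_o\cdot|M_1|\cdots|M_r| .
\]
The numbers $c_o$ are chosen in the proof of Theorem~\ref{thm:main}.

\section{Meaning explanations}
\label{sec:meanings}

We work in ZFC with an increasing sequence of inaccessible cardinals $\kappa_i$,
$i<\omega+\omega$. Choice is used to prove the programs correct; it plays no
part in running them.

\begin{definition}
An \emph{assembly} is a set in which each element has a nonempty set of natural
numbers, its \emph{realizers}. A map of assemblies is a function \emph{tracked}
by a program, which sends realizers of arguments to realizers of values. An
assembly is \emph{modest} if distinct elements share no realizer. The
\emph{support} $\supp X$ is empty if $X$ is empty. Otherwise it has one element,
realized by all realizers of elements of $X$.
\end{definition}

Assemblies model extensional type theory with finite colimits, W-types and
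universes \citep[\S3]{su}. The universe $\mathcal V_i$ consists of the
assemblies of rank below $\kappa_i$, each realized by every number. Supports are
modest and lie in $\mathcal V_0$. A map $X\to Y$ that takes equal values on all
arguments factors through $\supp X$, with the same tracking program.

Let $\Sets\in\mathcal V_0$ be the assembly of nonempty sets $S\subseteq\N$,
each realized by its members. We also regard each $S$ as an assembly, with $k$
realized by $k$.

\begin{lemma}\label{lem:asm}
The following hold in the internal language of assemblies.
\begin{enumerate}
\item $\supp S$ holds for every $S\in\Sets$.
\item For each $i$ there is a function that takes $X\in\mathcal V_i$ satisfying
$\supp X$ to some $S_X\in\Sets$ and a map $S_X\to X$.
\item The three principles \textup{(T5)} hold, with $\exists$ read as the
support of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is tracked by the identity. For (2), let $S_X$ be the set of all realizers
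of elements of $X$. A realizer of $\supp X$ is then a realizer of $S_X$. For
each $X$ and $k\in S_X$, choose an element of $X$ realized by $k$. All the
resulting maps $S_X\to X$ are tracked by the identity.

Part (3) is standard. For dependent choice, iterate a realizer of the hypothesis
from a realizer of $a$, and successively choose elements realized by the outputs.
Markov's principle is realized by search. Church's thesis holds because a
realizer of $f:\N\to\N$ is an index for $f$.
\end{proof}

\begin{remark}\label{rem:internal}
From here to the end of Section~\ref{sec:choice} we argue constructively in the
internal language of assemblies, using Lemma~\ref{lem:asm}. So every operation
we define is tracked. When we say that fillers or sections can be found, we
mean that a function supplies them. Mere existence is always written
$\supp{-}$.
\end{remark}

A \emph{cubical assembly} is an internal presheaf on the category of posets
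$\{0,1\}^n$ and monotone maps. We write $\I^n$ for the representables, and call
the elements of $\Gamma(0)$ the \emph{points} of $\Gamma$. A family $A$ over
$\Gamma$ has fibres $A(n,\gamma)$ for $\gamma\in\Gamma(n)$, and total space
$\Gamma.A$. An assembly $X$ gives a constant, or \emph{discrete}, presheaf
$\disc X$.

\begin{definition}
A \emph{Kan type} over $\Gamma$ is a family $A$ with a \emph{composition}
operation. Its inputs are $\varepsilon\in\{0,1\}$, a map
$\I^n\times\I\to\Gamma$, a decidable sieve $\varphi\subseteq\I^n$, and a section
$u$ of $A$ over $(\varphi\times\I)\cup(\I^n\times\{\varepsilon\})$. Its output
is a section over $\I^n\times\{1-\varepsilon\}$ that agrees with $u$ on
$\varphi$. An \emph{extension} operation takes a map $\I^n\to\Gamma$ and a
section over $\varphi$, and extends the section to $\I^n$. Both operations must
be natural in $\I^n$.
\end{definition}

A family has an extension operation exactly when it is Kan and contractible
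\citep[\S5]{cchm}. We take the following model from the literature.

\begin{theorem}[\citealp{uemura,su}]\label{thm:base}
The Kan types model \textup{(T1)} and \textup{(T2)}, and have nullification at
any family of propositions in $\U_0$, preserving each universe. The types $\Pi$
and $\Sigma$ are those of presheaves, identity types are equivalent to path
types, and the empty type, unit type, $\bool$ and $\nat$ are discrete. The
universe $\U_i$ classifies the Kan types with fibres in $\mathcal V_i$. There is
also a univalent universe $\U_{\m{per}}:\U_0$ that classifies, up to
isomorphism, the Kan types with modest fibres. It is closed under $\Sigma$, path
types, and $\Pi$ over arbitrary Kan types.
\end{theorem}

Among pushouts, Swan and Uemura spell out only suspensions. The general case is
the same: their local fibrant replacement, applied to the strict double mapping
cylinder, is the initial algebra required by \citet[\S2.3]{chm}.

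Let $[p]=\{0<\dots<p\}$, and let $\Delta^p$ be the presheaf of monotone maps
into $[p]$. Put $(RX)_p=\mathrm{Hom}(\Delta^p,X)$. Keeping only the face maps
makes $RX$ a \emph{semisimplicial} assembly. Since $[p]$ is a retract of
$\{0,1\}^p$, the functor $R$ is restriction along a functor into the idempotent
completion of our site. So it has adjoints $L\dashv R\dashv G$, given by
\[
(LK)(n)=\sum_p K_p\times\{\text{monotone surjections }\{0,1\}^n\to[p]\},
\qquad (GK)(n)=\mathrm{Hom}(R\I^n,K).
\]
Thus $LK$ has one cell $\Delta^p$ for each $p$-simplex of $K$. A family $E$ over
$K$ gives a family $GE$ over $GK$, whose fibre at $g:R\I^n\to K$ consists of the
sections of $E$ over $g$.

\begin{definition}
For a family $A$ over $\Gamma$, let $\tilde DA$ be the family $GRA$ over
$GR\Gamma$. Let $DA$ be its pullback along the unit $\Gamma\to GR\Gamma$, and
let $\eta:A\to DA$ be the map induced by the unit.
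\end{definition}

By adjunction, a section of $DA$ over $X\to\Gamma$ is a \emph{seminatural
section} of $A$ over $X$. This assigns a section of $A$ to each simplex
$\Delta^p\to X$, compatibly with faces. The operation $D$ is functorial and
commutes with substitution. Both $D$ and $\tilde D$ preserve having fibres in
$\mathcal V_i$, and having modest fibres.

If $B$ is a family over $\Gamma.A$, we also write $\tilde DB$ for the pullback
of $\tilde DB$ to $\Gamma.DA$. Unfolding the definitions gives
\begin{equation}\label{eq:sigma}
D(\Sigma_AB)\cong\Sigma_{u:DA}\tilde DB(u),\qquad
\tilde DB(\eta a)=D(B\,a),\qquad \eta(a,b)=(\eta a,\eta b).
\end{equation}
Lemmas~\ref{lem:horn} and~\ref{lem:G} will show that $\tilde DA$ and $DA$ are
Kan when $A$ is.

\begin{definition}
For $S:\disc\Sets$, let $B_S$ be the propositional truncation of $\disc S$ among
Kan types. A Kan type $A$ is
\begin{enumerate}
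\item \emph{modal} if $\eta:A\to DA$ is an equivalence;
\item \emph{null} if the constant-function map $A\to(B_S\to A)$ is an
equivalence for every $S:\disc\Sets$;
\item \emph{local} if it is modal and null.
\end{enumerate}
Each condition is a proposition of the model of Theorem~\ref{thm:base}.
\end{definition}

A type of $\TT$ will denote a Kan type together with a proof that it is local.
A term will denote a section.

\subsection{Basic lemmas}

Fillers for horns and boundaries in a semisimplicial family are not required to
satisfy any naturality condition.

\begin{lemma}\label{lem:horn}
If $A$ is Kan over $\Gamma$, then $RA$ has horn fillers over $R\Gamma$.
\end{lemma}
\begin{proof}
Let $\gamma:\Delta^p\to\Gamma$, and let $a$ be a section over the horn
$\Lambda^p_k$. This is the decidable subobject of cubes that miss some vertex
other than $k$. For $k<p$, define a monotone map $r:[p]\times[1]\to[p]$ by
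$r(j,i)=j$, except that $r(k+1,0)=k$. It sends both $\Lambda^p_k\times\I$ and
$\Delta^p\times\{0\}$ into $\Lambda^p_k$, and is the identity at $1$. Composing
$ar$ over $\gamma r$ from $0$ to $1$ therefore extends $a$. For $k=p$, make the
exception $r(p-1,1)=p$ instead, and compose from $1$ to $0$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $E$ be a semisimplicial family over $K$. Boundary fillers for $E$ give an
extension operation for $GE$. Horn fillers for $E$ give a composition operation
for $GE$. Both constructions commute with substitution in $K$.
\end{lemma}
\begin{proof}
For extension, we are given $g:R\I^n\to K$ and a section $u$ over $R\varphi$.
Define $a(f)$, for $f:\Delta^p\to\I^n$, by recursion on $p$. If $f$ lies in
$\varphi$, which is decidable, put $a(f)=u(f)$. Otherwise fill the boundary
already assigned to the faces of $f$. The faces of a simplex of $\varphi$ lie in
$\varphi$, so $a$ respects faces.

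For composition, take $\varepsilon=0$; the other case is symmetric. We are
given $g:R(\I^n\times\I)\to K$ and a section $u$ over the simplices of
$(\varphi\times\I)\cup(\I^n\times\{0\})$. Call the semisimplicial set of strict
chains in $[p]\times[1]$ the \emph{prism}. Each $f:\Delta^p\to\I^n$ maps the
prism to $R(\I^n\times\I)$ by $f\times\I$. By recursion on $p$ we define a
section $s_f$ over this prism. It will agree with $u$ on the bottom, and with
$s_{f'}$ on the prism of each face $f'$ of $f$.

If $f$ lies in $\varphi$, use $u$. Otherwise the bottom and sides are
prescribed, and the simplices still to be assigned are
\[
\sigma_k=\big((0,0),\dots,(k,0),(k,1),\dots,(p,1)\big)
\quad\text{and}\quad \tau_k=\sigma_k\setminus\{(k,0)\}\qquad(0\le k\le p).
\]
Let $\tau_{p+1}$ be the bottom. The faces of $\sigma_k$ are $\tau_k$,
$\tau_{k+1}$ and simplices of the sides. So we can fill
$\sigma_p,\dots,\sigma_0$ in turn as horns. The composite sends $f$ to the value
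of $s_f$ on the top $\tau_0$. It respects faces and agrees with $u$ on
$\varphi$.

In both constructions, the value at $f$ depends only on the pullback along $f$
of the inputs and of $E$ with its fillers. This gives naturality in $\I^n$ and
stability under substitution.
\end{proof}

A seminatural section over $\Delta^p$ can be evaluated at the identity simplex.
This defines a map $\m{ev}:R(\Gamma.DA)\to R(\Gamma.A)$.

\begin{lemma}\label{lem:key}
If $A$ is Kan, then $\m{ev}$ has boundary fillers.
\end{lemma}
\begin{proof}
Fix $\gamma:\Delta^p\to\Gamma$ and pull $A$ back to $\Delta^p$. For a decidable
$K\subseteq R\Delta^p$, let $\langle K\rangle$ be the closed type of sections of
$A$ over $LK\to\Delta^p$. Its points are the sections of $RA$ over $K$, and it is
Kan by pointwise composition.

For $K'\subseteq K$, the inclusion $LK'\subseteq LK$ is decidable. Hence the
strict fibres of the restriction $\langle K\rangle\to\langle K'\rangle$ form a
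Kan type: compose at each $y\in LK$, adding ``$y\in LK'$'' to the sieve. Since
$L$ preserves pushouts, $\langle K\cup K'\rangle$ is the pullback of
$\langle K\rangle$ and $\langle K'\rangle$ over $\langle K\cap K'\rangle$. By
what was just said, this is a homotopy pullback.

Let $C$ be a set of faces of $[p]$ closed under subfaces. Let $C_+$ and $C_*$
consist of the strictly and the weakly increasing chains, respectively, whose
vertex sets belong to $C$. We claim that
\begin{equation}\label{eq:claim}
\langle C_*\rangle\to\langle C_+\rangle\quad\text{is an equivalence.}
\end{equation}
We use induction on the size of $C$. The empty case is trivial.

Suppose $C$ consists of one face and its subfaces, with least vertex $v$. Then
$LC_+$ is a simplex, so its identity map is homotopic to a constant. The same is
true of $LC_*$. Indeed, on the cell $(c_0,\dots,c_q)$, map $\Delta^q\times\I$ to
the cell $(v,c_0,\dots,c_q)$ by $(j,0)\mapsto0$ and $(j,1)\mapsto j+1$. These
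maps agree on faces, and give a homotopy from the constant $v$ to the identity.
Now transport along a contraction of $\Delta^p$ makes $A$ equivalent to a
constant type $A_0$. The constant-function maps from $A_0$ to $LC_*\to A_0$ and
to $LC_+\to A_0$ are equivalences, which proves \eqref{eq:claim}.

Otherwise, choose a maximal face of $C$. Let $F$ consist of it and its subfaces,
and let $C'$ be $C$ with that one face removed. The claim holds for the smaller
sets $F$, $C'$ and $F\cap C'$. It follows for $C=F\cup C'$ by comparing homotopy
pullbacks.

Finally, let $F$ be the set of all faces of $[p]$ and $\partial$ the set of
proper faces. A boundary problem for $\m{ev}$ over $\gamma$ is a point of
$\langle\partial_*\cup F_+\rangle$. A solution is a lift to $\langle F_*\rangle$.
Consider
\[
\langle F_*\rangle\to\langle\partial_*\cup F_+\rangle\to\langle F_+\rangle .
\]
The composite is an equivalence by \eqref{eq:claim}. So is the second map, a
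homotopy pullback of $\langle\partial_*\rangle\to\langle\partial_+\rangle$.
Hence the first map is an equivalence. Its strict fibres are therefore
contractible, and their centres are the required fillers.
\end{proof}

We use the following facts from \citet[\S\S1--2]{rss}. A \emph{modality} is a
reflective subuniverse closed under $\Sigma$; nullification is an example. Its
types are closed under retracts, identity types and arbitrary products. Its
reflector preserves propositions, and its unit satisfies the dependent universal
property for families in the subuniverse. A type is \emph{connected} if its
reflection is contractible. Connected types are closed under $\Sigma$, the unit
has connected fibres, and the reflector inverts maps with connected fibres.
Below, ``connected'' always refers to $D$.

\begin{lemma}\label{lem:mod}
$D$ is a modality on Kan types. Identity types of connected types are connected.
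\end{lemma}
\begin{proof}
Let $\mu:DDA\to DA$ apply $\m{ev}$ at each simplex. It is a pullback of
$G(\m{ev})$, so it is an equivalence by Lemmas~\ref{lem:G} and~\ref{lem:key}.
Both $\eta_{DA}$ and $D\eta_A$ are sections of $\mu$. Thus they are equivalences
and are homotopic. In particular $DA$ is modal.

Since $D$ commutes with substitution, its action on the generic map is a term of
type $(A\to B)\to(DA\to DB)$. So $D$ preserves homotopies and equivalences. Let
$B$ be modal. Then $g\mapsto\eta_B^{-1}\circ Dg$ is inverse to precomposition
with $\eta_A$, because
\[
Dg\circ\eta_A=\eta_B\circ g,\qquad
D(h\circ\eta_A)=Dh\circ D\eta_A\sim Dh\circ\eta_{DA}=\eta_B\circ h .
\]
So the modal types are reflective. They are closed under $\Sigma$ by
\eqref{eq:sigma}.

Let $A$ be connected and $x:A$. The type $D(\Sigma_{y:A}\,x=y)$ is contractible.
By \eqref{eq:sigma} it is the total space of a Kan type over the contractible
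type $DA$. So the fibre at $\eta y$, which is $D(x=y)$, is contractible.
\end{proof}

\begin{lemma}\label{lem:reflect}
If $A$ is null, so is $DA$. Consequently every Kan type $A$ has a map to a local
type $\bigcirc A$ in the same $\U_i$, with the dependent universal property for
local families. If $A$ is a proposition, so is $\bigcirc A$.
\end{lemma}
\begin{proof}
Fix a universe. Call $Z$ \emph{good} if every product of connected types indexed
by $Z$ is connected. The types $\bool$, $\nat$ and $\disc S$, for a variable
$S:\disc\Sets$, are good. Indeed, products over them are computed fibrewise, so
$D(\Pi_zF(z))\cong\Pi_zD(F(z))$.

Good types are closed under $\Sigma$, by currying. They are also closed under
pushouts. A section over the pushout of $X\leftarrow Z\to Y$ consists of a
section over $X$, a section over $Y$, and a $Z$-indexed family of
identifications. Each of the three ranges over a connected type, the last by
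Lemma~\ref{lem:mod}. It follows that good types are closed under joins and
sequential colimits, which are built from pushouts and $\Sigma$-types over good
types. But $B_S$ is the sequential colimit of the join powers of $\disc S$
\citep{rijke}. So $B_S$ is good.

The fibres of $(B_S\to A)\to(B_S\to DA)$ are products over $B_S$ of fibres of
$\eta$, hence connected. If $A$ is null, it follows that $D$ inverts the
composite $A\to DA\to(B_S\to DA)$. It inverts the first factor, and therefore
the second. The second is a map between modal types, so it is an equivalence.

For the remaining claims, let $\bigcirc A$ be $D$ of the nullification of $A$,
and compose the two universal properties.
\end{proof}

\begin{lemma}[Pointwise truth]\label{lem:point}
Let $P$ be a local proposition over $\Gamma$. If $\supp{P(0,\gamma)}$ holds for
every point $\gamma$ of $\Gamma$, then $P$ has a section.
\end{lemma}
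\begin{proof}
Lemma~\ref{lem:asm}(2) assigns to each point $\gamma$ a set $S_\gamma\in\Sets$
and a map $S_\gamma\to P(0,\gamma)$. Pull $P$ back to the discrete context
$\disc{\Gamma(0)}$. There we have a map $\disc{S_\gamma}\to P$. It extends to
$B_{S_\gamma}$ because $P$ is a proposition, and then yields an element of $P$
because $P$ is null. So we have an element of $P(0,\gamma)$ as a function of
$\gamma$.

It follows that $RP$ has boundary fillers. Dimension $0$ has just been treated.
Given $\gamma:\Delta^p\to\Gamma$ with $p>0$, transport the chosen element at the
first vertex along a contraction of $\Delta^p$. This makes $P$ an inhabited
proposition over $\Delta^p$. It is then contractible there, so any section over
the boundary extends.

By recursion on dimension, these fillers give a seminatural section of $P$ over
$\Gamma$. This is a section of $DP$, and $P$ is modal.
\end{proof}

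\section{Types}
\label{sec:types}

We now check that local types model $\TT$. This is an inner model in the sense
of \citet[\S2]{chs}: a type former is inherited with all its rules once we give
a proof that it preserves locality. We use types with fibres in
$\mathcal V_\omega$. Each such proof is given once, for variables ranging over
$\U_\omega$, and then instantiated. It is therefore stable under substitution
and the same at every finite level.

\subsection{Booleans and natural numbers}

We show that every discrete type $\disc Y$ is local. This covers the empty type,
the unit type, $\bool$ and $\nat$.

\paragraph{Modal}
A seminatural map from $\I^n$ to $\disc Y$ takes the same value on a simplex as
on its vertices. Every vertex is joined to the least one by an edge. So the map
is constant, and $\eta$ is an isomorphism.

\paragraph{Null}
Let $S\in\Sets$ and $h:\I^n\times B_S\to\disc Y$. Any two elements of $B_S$ are
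joined by a path, and paths in $\disc Y$ are constant. So any two values of $h$
are equal. The map $S\to Y$ obtained by evaluating $h$ at the least vertex
therefore factors through $\supp S$. By Lemma~\ref{lem:asm}(1) we obtain the
unique $y\in Y$ at which $h$ is constant. Thus $\disc Y\to(B_S\to\disc Y)$ is an
isomorphism.

\subsection{Functions, pairs and identifications}

Modal types and null types are each closed under $\Pi$, $\Sigma$ and identity
types, by Lemma~\ref{lem:mod} and the general facts on modalities. So local
types are too. A binary sum is equivalent to a $\Sigma$-type over $\bool$, so
sums of local types are local.

\subsection{Universes}

Let $\U$ be $\U_i$ or $\U_{\m{per}}$. Write $\U^m$ and $\U^\ell$ for its
subtypes of modal and of local types. They are univalent, since both conditions
are propositions. We show that $\U^\ell$ is local.

\paragraph{Modal}
Apply $\tilde D$ to the generic family over $\U^m$, and then apply $D$. The
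result is a modal Kan type over $D(\U^m)$ with fibres of the right size. So it
is classified by a map $\rho:D(\U^m)\to\U^m$. By \eqref{eq:sigma},
$\rho(\eta X)\simeq DDX\simeq X$. Univalence makes $\U^m$ a retract of
$D(\U^m)$, hence modal. For modal $X$, the proposition ``$X$ is null'' is built
from modal types by $\Sigma$, identity types and products. So it is modal, and
$\U^\ell$ is modal.

\paragraph{Null}
Send $X:B_S\to\U^\ell$ to the local type $\Pi_bX(b)$. If $X$ is constant at $Y$,
this is equivalent to $Y$ because $Y$ is null. Given $b:B_S$, it is equivalent
to $X(b)$ because $B_S$ is then contractible. By univalence we have inverted
$\U^\ell\to(B_S\to\U^\ell)$.

\medskip
We interpret $\U_i$ by $\U_i^\ell$ and $\Imp$ by $\U_{\m{per}}^\ell$. The
closure properties in (T1) and (T3) follow from Theorem~\ref{thm:base} and the
two previous subsections.

\subsection{Higher inductive types}

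Let $H$ be a pushout or propositional truncation of local types, formed among
Kan types. The reflection $\bigcirc H$ has the right universal property. A
mapping cylinder recovers the judgmental computation rules.

\paragraph{Formation}
Let $H'$ be the Kan pushout of $H\xleftarrow{\mathrm{id}}H\to\bigcirc H$, with
inclusions $\iota:H\to H'$ and $\jmath:\bigcirc H\to H'$. The map $\jmath$ is an
equivalence. So $H'$ is local, and is a proposition if $H$ is.

\paragraph{Introduction}
The constructors of $H'$ are the images under $\iota$ of those of $H$.

\paragraph{Elimination}
Let $F$ be a local family over $H'$, with methods for the constructors. The
eliminator of $H$ gives a section $s$ of $F\circ\iota$. Transport $s$ along the
gluing paths of $H'$. By Lemma~\ref{lem:reflect}, the result extends up to
homotopy to a section of $F\circ\jmath$. The two sections and the homotopy define
a section $s'$ of $F$ over the pushout $H'$.

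\paragraph{Computation}
We have $s'(\iota x)\equiv s(x)$. So the computation rules of $H$ carry over,
judgmentally for points and propositionally for paths. This gives (T2).

\subsection{Resizing}

For a Kan type $A$ over $\Gamma$, of any size, define
\[
\sh A(n,\gamma)=\prod_{v\in\{0,1\}^n}\supp{A(0,\gamma v)} .
\]
Restriction reindexes the vertices. Each fibre is modest and has at most one
element, so all equations between its elements hold automatically.

\paragraph{Kan}
Given $\gamma:\I^n\times\I\to\Gamma$ and a vertex $v$ of $\I^n$, transport in
$A$ along $\gamma(v,-)$ gives implications in both directions between the
supports at the two ends. This defines composition. So $\sh A$ is a proposition
classified by $\U_{\m{per}}$.

\paragraph{Local}
Evaluation at vertices is a retraction $D\sh A\to\sh A$ of $\eta$, so $\sh A$ is
modal. An element of $B_S\to\sh A$ at $(n,\gamma)$ gives a map
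$S\to\sh A(n,\gamma)$. This factors through $\supp S$, which holds. So $\sh A$
is null.

\paragraph{Introduction}
Restricting an element to its vertices defines $\m{in}:A\to\sh A$.

\paragraph{Elimination}
Let $P$ be a local proposition. A point of $\Gamma.\sh P$ is a point $\gamma$ of
$\Gamma$ satisfying $\supp{P(0,\gamma)}$. Lemma~\ref{lem:point}, applied over
$\Gamma.\sh P$, therefore gives $\m{out}:\sh P\to P$. Both types are
propositions, so $P\simeq\sh P$. Taking $P$ to be the generic local proposition
gives (T4).

\subsection{Choice and computability}
\label{sec:choice}

Let $A$ be local, and write $\|A\|$ for its truncation in the local model. Since
$\sh A$ is a local proposition, there are maps $A\to\|A\|\to\sh A$. So at every
point $\gamma$,
\begin{equation}\label{eq:trunc}
\supp{\|A\|(0,\gamma)}\iff\supp{A(0,\gamma)} .
\end{equation}
Each axiom in (T5) asks for a section of a truncation over the context of its
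parameters and hypotheses. By Lemma~\ref{lem:point} and \eqref{eq:trunc}, it is
enough to fix a point $\gamma$ of that context, and show that the type under the
truncation merely has a point over $\gamma$. Since $\nat$ is discrete, a point
of a product over $\nat$ is a sequence of points.

\paragraph{Dependent choice}
Let $X=A(0,\gamma)$. By the hypothesis and \eqref{eq:trunc}, for each $x\in X$
there merely are $y\in X$ and a point of $Q\,x\,y$. By Lemma~\ref{lem:asm}(3),
there merely is a sequence of such choices starting at $a$. With reflexivity at
$a$, it is a point of the required $\Sigma$-type.

\paragraph{Markov's principle}
At $\gamma$, $f$ is a function $\N\to\{\true,\false\}$. If it were never
$\true$, then $\Sigma k.\,f\,k=\true$ would be the empty presheaf over $\gamma$.
Its negation would have a point, contradicting the hypothesis. So
Lemma~\ref{lem:asm}(3) applies.

\paragraph{Church's thesis}
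At $\gamma$, $f$ is a function $\N\to\N$. Primitive recursion on $\disc\N$ is
ordinary primitive recursion, so $\m T$ and $\m U$ have their usual meaning.
Again Lemma~\ref{lem:asm}(3) applies.

\medskip
This completes the model of $\TT$.

\subsection{Strict resizing}
\label{sec:strict}

We now leave the model. Consider any type theory with the usual rules for $\Pi$,
$\Sigma$, $\bool$, $\nat$, identity or path types, and univalent universes
$\U_0:\U_1$. It may have any further rules. It may also be given by meaning
explanations, with $\equiv$ standing for exact equality. We write $\steps$ for
weak head reduction. We use only its rules for applications and projections,
which are those of \citet{ahw}.

\begin{definition}
The theory has \emph{strict resizing} if, for each closed contractible $P:\U_1$,
there are a closed contractible $V:\U_0$ and closed terms $\m{in}:P\to V$ and
$\m{out}:V\to P$ such that $\m{out}(\m{in}\,a)\equiv a$ for a variable $a:P$.
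\end{definition}

Voevodsky's rule gives strict resizing, with $V=P$ and both maps the identity.

\begin{lemma}\label{lem:loop}
Assume strict resizing. Let $C:\U_0$ be closed and contractible, and let
$f:C\to C$ be closed. There are closed terms $L_n,M_n:C$, for $n\in\N$, with
\[
L_n\steps^+f\,M_n\qquad\text{and}\qquad M_n\steps^+L_{n+1}.
\]
Every step is a well-typed $\beta$-reduction, so $L_n\equiv f\,L_{n+1}$.
\end{lemma}
\begin{proof}
The type $P=\Sigma(X:\U_0).\,\m{isContr}\,X$ is contractible by univalence.
Resize it to $V$, and put $\el v=\m{fst}(\m{out}\,v)$ for $v:V$. Each $\el v$ is
contractible. Conversely, each $X:\U_0$ with a proof $c$ of contractibility has
a \emph{code} $\m{in}(X,c)$, and $\el{\m{in}(X,c)}\equiv X$.

Products of contractible types are contractible. Fixing one proof of this, we
obtain, for $X:\U_0$ and $v:V$ depending on $x:X$, a code $\forall(x:X).\,v$ with
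\[
\el{\forall(x:X).\,v}\equiv\Pi(x:X).\,\el v .
\]
Write $v\Rightarrow v'$ for $\forall(\_:\el v).\,v'$. Write ${\sim}v$ for the
implication from $v$ to the code of $C$.

Put $\Phi X=(X\to V)\to V$, and on maps
$\Phi g=\lambda u.\lambda q.\,u(\lambda x.\,q(g\,x))$. Since $V:\U_0$, the type
\[
W=\Pi(v:V).\,(\Phi\el v\to\el v)\to\el v
\]
lies in $\U_0$. So does $\Phi W$, which is contractible because $V$ is. Let $w$
be its code, and define
\begin{align*}
\m{fold}&=\lambda u.\lambda v.\lambda g.\,g\,(\Phi(\lambda a.\,a\,v\,g)\,u)
 &&:\Phi W\to W,\\
\m{unfold}&=\lambda a.\,a\,w\,(\Phi\,\m{fold})&&:W\to\Phi W,\\
\delta&=\lambda a.\,\m{fold}(\m{unfold}\,a)&&:W\to W.
\end{align*}
For $p:W\to V$, let $p^\delta$ abbreviate $\lambda x.\,p(\delta x)$. By
$\beta$-reduction,
$\m{unfold}(\m{fold}\,u)\equiv\Phi\,\m{fold}\,(\Phi\,\m{unfold}\,u)$. Hence
\begin{equation}\label{eq:fold}
\m{unfold}\,(\m{fold}\,u)\,p\equiv u\,p^\delta,\qquad
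\m{unfold}\,(\delta x)\,p\equiv\m{unfold}\,x\,p^\delta .
\end{equation}
Next define
\begin{align*}
p_0&=\lambda x.\,\forall(p:W\to V).\,p(\delta x)\Rightarrow{\sim}(\m{unfold}\,x\,p)
 &&:W\to V,\\
u_0&=\lambda p.\,\forall(x:W).\,p\,x\Rightarrow{\sim}(\m{unfold}\,x\,p)&&:\Phi W,\\
x_0&=\m{fold}\,u_0&&:W.
\end{align*}
The following typings result from \eqref{eq:fold}. The first two use its second
equation, and the third and fifth use $\m{unfold}\,x_0\,p\equiv u_0\,p^\delta$.
\begin{align*}
s&=\lambda x.\lambda h.\lambda p.\,h\,p^\delta
 &&:\Pi x.\,\el{p_0\,x}\to\el{p_0(\delta x)},\\
t&=\lambda p.\lambda k.\lambda x.\,k\,(\delta x)
 &&:\Pi p.\,\el{u_0\,p}\to\el{u_0\,p^\delta},\\
\ell&=\lambda p.\lambda h.\lambda k.\,f\,(k\,x_0\,h\,(t\,p\,k))
 &&:\Pi p.\,\el{p\,x_0}\to\el{u_0\,p}\to C,\\
k_0&=\lambda x.\lambda h.\,h\,p_0\,(s\,x\,h)&&:\el{u_0\,p_0},\\
h_0&=\lambda p.\,\ell\,p^\delta&&:\el{p_0\,x_0}.
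\end{align*}
Put
\[
x_{n+1}=\delta\,x_n,\qquad p_{n+1}=p_n^\delta,\qquad
h_{n+1}=s\,x_n\,h_n,\qquad k_{n+1}=t\,p_n\,k_n .
\]
Then $h_n:\el{p_0\,x_n}\equiv\el{p_n\,x_0}$ and $k_n:\el{u_0\,p_n}$. So
$L_n=\ell\,p_n\,h_n\,k_n$ and $M_n=k_n\,x_0\,h_n\,k_{n+1}$ have type $C$, and
$L_n\steps^+f\,M_n$. Moreover $k_{j+1}\,x_i\steps^+k_j\,x_{i+1}$ and
$h_{j+1}\,p_i\steps^+h_j\,p_{i+1}$. Therefore
\[
M_n\steps^*k_0\,x_n\,h_n\,k_{n+1}\steps^+h_n\,p_0\,h_{n+1}\,k_{n+1}
\steps^*h_0\,p_n\,h_{n+1}\,k_{n+1}\steps L_{n+1}.
\]
Each redex applies one of the five typed terms above to arguments of the
displayed types.
\end{proof}

\section{Summary}
\label{sec:summary}

For a proposition $P$, the model validates the rules
\[
\frac{P:\U_i}{\sh P:\U_0}\qquad
\frac{M:P}{\m{in}\,M:\sh P}\qquad
\frac{M:\sh P}{\m{out}\,M:P}
\]
with $\sh P$ a proposition, together with the rest of $\TT$. Our first theorem
says that all of this can be run. We encode $\false$ as $0$ and $\true$ as $1$.

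\begin{theorem}[Canonicity]\label{thm:main}
There are numbers $c_o$, computable from the symbol $o$, and a number $\m{run}$
with the following properties.
\begin{enumerate}
\item For every closed term $M$ of $\TT$ of type $\bool$ or $\nat$, the program
$\m{run}\cdot|M|$ evaluates to a unique number $\m{val}(M)$. For $\bool$, this
number is $0$ or $1$.
\item Boolean constants and numerals have their intended values.
\item If $\TT$ has a closed term of type $M=N$, then $\m{val}(M)=\m{val}(N)$.
\end{enumerate}
These properties persist if we close $\TT$ under the rule that makes each such
$M$ judgmentally equal to the constant or numeral with value $\m{val}(M)$. The
resulting theory is consistent, and each of its closed booleans is judgmentally
equal to exactly one of $\true$ and $\false$.
\end{theorem}
\begin{proof}
The model was defined in the internal language of assemblies
(Remark~\ref{rem:internal}). So its contexts form an assembly, and its
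substitutions, types and terms form families of assemblies. Each symbol $o$
denotes a tracked operation on them. Let $c_o$ track this operation, in curried
form. The universe index causes no difficulty. The $\mathcal V_i$, $i<\omega$,
form a family over $\N$ whose closure operations are tracked by constant
programs, and our constructions take $i$ as a parameter. So $c_o$ is computable
from $o$.

By induction on a well-formed expression $M$, the program $|M|$ evaluates to a
realizer of the denotation of $M$. A closed term of type $\nat$ denotes a section
of $\disc\N$ over the terminal presheaf. Its component in dimension $0$ is a
natural number. Let $\m{run}$ track the map taking this component, and treat
$\bool$ in the same way as $\disc{\{0,1\}}$. This proves (1) and (2). Paths in a
discrete type are constant, which proves (3).

Each equation added by the new rule relates two terms with the same denotation.
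By induction on derivations, the extended theory is interpreted in the same
model, and the same proof applies. The empty type has no section in the model,
and $\true$ and $\false$ have different denotations.
\end{proof}

The second theorem says that the expected computation rule
$\m{out}(\m{in}\,M)\equiv M$ cannot be added.

\begin{theorem}[Sharpness]\label{thm:sharp}
Consider a theory as in Section~\ref{sec:strict} with strict resizing, such as
cubical type theory or homotopy type theory with Voevodsky's rule.
\begin{enumerate}
\item Some closed term of type $\bool$ has an infinite weak head reduction,
whatever reduction rules are given to $\m{in}$ and $\m{out}$.
\item Either $\true\equiv\false$, or judgmental equality of closed terms is
undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Lemma~\ref{lem:loop} to $C=\Sigma(b:\bool).\,b=\true$ and
$f=\lambda c.c$. Then $\m{fst}\,L_0:\bool$, and
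\[
\m{fst}\,L_0\steps^+\m{fst}\,L_1\steps^+\m{fst}\,L_2\steps^+\cdots .
\]

For (2), suppose $\true\not\equiv\false$. The type
$\Sigma(X:\U_0).\,\bool\simeq X$ is contractible by univalence. Resize it to
$Z:\U_0$, and put $z_0=\m{in}(\bool,\m{id})$ and $z_1=\m{in}(\bool,\m{not})$.
Then $z_0\not\equiv z_1$. Otherwise, applying $\m{out}$ and evaluating the second
components at $\true$ would give $\true\equiv\false$.

For $b=0,1$, let $\m{halt}_b(e,n)$ be the primitive recursive test for
``$\{e\}(e)$ returns $b$ within $n$ steps''. Given a numeral $e$, apply
Lemma~\ref{lem:loop} to the contractible type $C=\nat\to Z$ and
\[
f=\lambda g.\lambda n.\ \m{if}\ \m{halt}_0(e,n)\ \m{then}\ z_0\
\m{else\ if}\ \m{halt}_1(e,n)\ \m{then}\ z_1\ \m{else}\ g(n+1).
\]
The closed term $N_e=L_0\,0$ of type $Z$ is computable from $e$. If $\{e\}(e)$
returns $b\in\{0,1\}$, then finitely many uses of $L_n\equiv f\,L_{n+1}$ give
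$N_e\equiv z_b$. So the set $\{e\mid N_e\equiv z_0\}$ contains every $e$ with
$\{e\}(e)=0$, and no $e$ with $\{e\}(e)=1$. No decidable set separates these two
sets.
\end{proof}

\begin{remark}
Part (2) excludes any normalization theorem that decides equality and
distinguishes the two booleans, whichever reduction strategy it uses. It thus
answers the question of \citet{cchm} in the negative. Part (1) applies to meaning
explanations in the style of \citet{ahw} and \citet{afh}, where every member of
$\bool$ has a value and exact equality is closed under head expansion. No such
semantics with univalent universes validates Voevodsky's rule. Nor can it
implement the resizing axiom by a step $\m{out}(\m{in}\,M)\steps M$.
\end{remark}

\end{document}
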